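\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lower bounds on semidefinite formulations for nearly separable\\ convex optimization problems with indicator variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Separable problems with indicator variables have compact ideal formulations, and they remain polynomially solvable when a fixed number of variables links their blocks. We show that the semidefinite convexifications used in sparse regression do not extend to this setting. Our bounds are unconditional, and hold for every relaxation in which the data enter only through the objective. For $\ell_0$-regularized least squares with $p$ variables, blocks of size three and two linking variables, every such relaxation of size $2^{p^c}$ has gap $\Omega(p^c)$, where $c>0$ is an absolute constant. With blocks of size two and a single linking variable, exact relaxations need size $p^{\Omega(\log p)}$, and relaxations of polynomial size have gap $\Omega(\log p)$. As special cases, we treat cardinality and hierarchy constraints, and we prove that the lifted convex hull of mixed-binary quadratic optimization with indicators has no compact semidefinite formulation even when the underlying graph is a star.
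\end{abstract}

\section{Introduction}

Given a set $Q\subseteq\{0,1\}^p$, we ask how well a small semidefinite program can describe
\[
W_Q=\left\{(z,\beta,B)\in Q\times\R^p\times\R^{p\times p}~|~B=\beta\beta^\top,\ \beta_i(1-z_i)=0,\ \forall i\in[p]\right\}.
\]
The question comes from the sparse regression problem
\begin{equation}\label{eq:reg}
\nu(X,y)=\min\left\{\|y-X\beta\|^2+\one^\top z~|~z\in Q,\ \beta_i(1-z_i)=0,\ \forall i\in[p]\right\},
\end{equation}
whose objective is affine on $W_Q$. A \emph{relaxation of size $r$} is a set $R\supseteq W_Q$ of the form $\pi(L\cap\mathbb S^r_+)$, where $\mathbb S^r_+$ is the cone of $r\times r$ positive semidefinite matrices, $L$ is an affine space and $\pi$ is an affine map. Linear and conic quadratic constraints are included as diagonal blocks. The relaxation gives the bound
\[
\nu_R(X,y)=\inf\left\{\|y\|^2-2y^\top X\beta+\langle X^\top X,B\rangle+\one^\top z~|~(z,\beta,B)\in R\right\}.
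\]
It is \emph{exact} for a class of instances if $\nu_R=\nu$ on that class. The set $R$ may be tailored to $Q$ and to the sparsity pattern of $X$, but it does not depend on the entries of $X$ and $y$. This is the usual model for lower bounds on relaxations \cite{CLRS,LRS}.

Many of the strongest relaxations of \eqref{eq:reg} are of this kind. Examples are the optimal perspective relaxation \cite{DCL}, the rank-one relaxations \cite{AG}, the $2\times2$ convexifications \cite{HGA}, and the relaxations of Wei, G\'omez and K\"u\c{c}\"ukyavuz \cite[\S5]{WGK}, which use the constraints in $Q$ to strengthen the rank-one inequalities. Wei et al.\ also prove that separable functions have ideal perspective formulations under arbitrary constraints, and they leave more general functions for future work.

Since \eqref{eq:reg} is $\mathcal{NP}$-hard, the natural goal is to convexify the classes that can be solved efficiently. The first candidates are the nearly separable problems. We say that $X$ has \emph{pattern $(k,s)$} if its $p=k+ns$ columns consist of $k$ \emph{linking} columns and $n$ prescribed \emph{blocks} of size $s$, and each row is supported on the linking columns and one block. If $k=0$ and $Q=\{0,1\}^p$, a disjunction in each block gives an exact relaxation of size $n(s+1)2^s$. For all fixed $k$ and $s$, Del Pia, Dey and Weismantel \cite{DDW} solve subset selection in polynomial time. Problems over trees are also polynomially solvable \cite{BFGK}. On the formulation side, lifted convex hulls are known for two switching variables \cite{AB} and for certain sparse box-constrained problems \cite{Kha}. There are also ideal formulations built from a given Hessian \cite{WAGK}; for trees, their size is polynomial when the number of leaves is fixed \cite{Choi}.

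Superpolynomial lower bounds on semidefinite size are known for the cut polytope and for constraint satisfaction \cite{LRS,KL}, for separable quantum states \cite{GHR}, and for the matching polytope \cite{OAI}. They do not address the patterns above, in which the discrete choices decouple once one or two real numbers are fixed. To our knowledge, no such bound was known for these patterns.

\textbf{Our contributions.} We prove that the goal above is out of reach already for $k=1$, and fails by a wide margin for $k=2$. For $u\in\{0,1\}^n$, let $z(u)\in\{0,1\}^p$ equal $1$ on the linking variables and $1-u_j$ on block $j$. We assume only that $Q$ contains all vectors $z(u)$. This covers the unconstrained case, as well as group and hierarchy constraints within the blocks.

\begin{theorem}\label{thm:one}
Consider problem \eqref{eq:reg} with pattern $(1,2)$.
\begin{enumerate}
\item[(i)] Every exact relaxation has size at least $p^{(1/8-o(1))\log_2p}$.
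\item[(ii)] There is an absolute constant $c>0$ such that, for every integer $t\ge1$ and all sufficiently large $p$, every relaxation $R$ of size at most $p^t$ has an instance with $\nu\ge p-2$ and $\nu_R\le p-c\,t^{-4}\log p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
Consider problem \eqref{eq:reg} with pattern $(2,3)$. There is an absolute constant $c>0$ such that, for all sufficiently large $p$, every relaxation $R$ of size at most $2^{p^c}$ has an instance with $\nu\ge p-3$ and $\nu_R\le p-p^c$.
\end{theorem}

In these instances $X$ is square and nonsingular, so the model that uses all variables has value $p$. Thus, in Theorem~\ref{thm:two}, variable selection can save at most $3$, while the relaxation cannot exclude a saving of $p^c$. We prove both theorems in \S\ref{sec:main}. In \S\ref{sec:cases} we treat cardinality constraints, hierarchy constraints and stars, and in \S\ref{sec:note} we draw the consequences for existing relaxations.

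Several tools in the proofs are borrowed. The factorization of valid inequalities is due to Yannakakis \cite{Yan} and Gouveia, Parrilo and Thomas \cite{GPT}. Studying a lift near a generic point follows Scheiderer \cite{Sch} and Fawzi \cite{Faw}, and hiding a small instance at random positions follows \cite{CLRS,LRS}. Lemma~\ref{lem:degree} uses the polynomial method of Nisan and Szegedy \cite{NS}. Lemma~\ref{lem:lift} is an adaptation of the argument of Kothari and Lin \cite{KL}, which we prove in full. The new ingredients are the encoding by regression instances, the geometric obstructions, and the dimension count behind Theorem~\ref{thm:one}(i).

\textbf{Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product, $\circ$ for the entrywise product, and $e_j$ for a unit vector. The degree of a function on a Boolean cube is that of its multilinear representation. We denote by $\widehat G(A)$ the Fourier coefficient of $G:\{0,1\}^n\to\R^{N\times N'}$ at $A\subseteq[n]$. Expectations are over uniform distributions unless stated otherwise.

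\section{Lower bounds for $W_Q$}\label{sec:main}

We work in slightly greater generality, which we use in \S\ref{sec:cases}. Fix any vector $w(z,\beta)$ of monomials. A relaxation must contain $w(z,\beta)$ for every feasible $(z,\beta)$, and an \emph{objective} is an affine function of $w$. For \eqref{eq:reg}, the vector $w$ need only list the entries of $(z,\beta,\beta\beta^\top)$ that the pattern uses.

The hard instances come from a problem in the linking variables alone.

\begin{definition}
A \emph{system} in $\R^k$ is a family of $m$ functions $q_j(\xi)=\|l_j(\xi)\|^2$, $j\in I$, where each $l_j:\R^k\to\R^k$ is affine. We let
\[
F(v,\xi)=\sum_{j\in I}v_j\big(1-q_j(\xi)\big),\qquad \omega=\sup\left\{F(v,\xi)~|~v\in\{0,1\}^I,\ \xi\in\R^k\right\}.
\]
\end{definition}

Note that $\omega$ is at most the largest number of sets $\{q_j<1\}$ with a common point. Given $m\le n$, fix disjoint sets $G_j\subseteq[n]$, $j\in I$, each of size $g=\lfloor n/m\rfloor$. A \emph{placement} is a vector $a\in\prod_jG_j$; it assigns $q_j$ to block $a_j$. We write $u_a=(u_{a_j})_{j\in I}$.

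\begin{definition}\label{def:enc}
Let $\bar\beta\in\R^p$ have no zero entry. An \emph{encoding at $\bar\beta$} of a system and a placement is a family of objectives $\phi_\eps$ such that, as $\eps\to0^+$ with all else fixed:
\begin{enumerate}
\item[(E1)] the coefficients of $\phi_\eps$ are $O(\eps^{-2})$;
\item[(E2)] the infimum of $\phi_\eps$ over the feasible points is at least $-\omega-o(1)$;
\item[(E3)] for some affine map $\eta:\R^k\to\R^p$ and all $u\in\{0,1\}^n$, $\xi\in\R^k$,
\[
\phi_\eps\big(z(u),\,z(u)\circ(\bar\beta+\eps\eta(\xi))\big)\to-F(u_a,\xi).
\]
\end{enumerate}
\end{definition}

To describe encodings, we use the scaled variables $\gamma_i=\beta_i/\bar\beta_i$. We write $\gamma^0$ for the linking part of $\gamma$, and $\xi=(\gamma^0-\one)/\eps$.

\begin{proposition}\label{prop:enc}
Every system in $\R^k$ and placement have an encoding at $\bar\beta$ of the form $\phi_\eps=\|y-X\beta\|^2+\one^\top z-p$, where $X$ is square, nonsingular and of pattern $(k,k+1)$.
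\end{proposition}

\begin{proof}
Write the variables of a block as $(\gamma',\gamma'')\in\R^k\times\R$. Let $\|y-X\beta\|^2$ be the sum of $\eps\|\xi\|^2$, of the terms
\[
\left\|\frac{\gamma'-\gamma''\one}{\eps}-l_j(\xi)\right\|^2+k(\gamma''-1)^2\qquad\text{for the blocks }a_j,\ j\in I,
\]
and of the terms $(\gamma_i-1)^2$ for all variables in the other blocks, which we call \emph{idle}. After reordering, $X$ is triangular with a nonzero diagonal. It has the required pattern, and (E1) holds.

For (E3), take $\gamma^0=\one+\eps\xi$, take $(\gamma',\gamma'')=(\one+\eps l_j(\xi),1)$ in block $a_j$, and take $\gamma_i=1$ in the idle blocks. Then set to zero the blocks that $z(u)$ switches off. Counting loss and penalty, block $a_j$ costs $k+1$ if it is on and $k+q_j(\xi)$ if it is off. An idle block costs $k+1$ in both cases. Hence $\phi_\eps=-F(u_a,\xi)+\eps\|\xi\|^2$.

For (E2), it suffices to consider feasible points with $\phi_\eps\le0$. Every term of the loss is then at most $p$. Thus $\xi=O(\eps^{-1/2})$ and $\gamma^0=\one+O(\sqrt\eps)$, so the $k$ linking indicators equal one for small $\eps$. Each idle variable costs at least $1$. For block $a_j$ there are four cases.

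$\bullet$ \emph{All indicators are one.} The cost is at least $k+1$.

$\bullet$ \emph{All indicators are zero.} The cost is $k+q_j(\xi)$.

$\bullet$ \emph{The indicator of $\gamma''$ is zero and another is one.} The cost is at least $k+1$.

$\bullet$ \emph{The indicator of $\gamma''$ is one and that of some $\gamma'_i$ is zero.} Then $|\gamma''/\eps+l_j(\xi)_i|\le\sqrt p$. Hence $\gamma''=O(\sqrt\eps)$, and the cost is at least $k+1-O(\sqrt\eps)$.

Summing over the blocks gives $\phi_\eps\ge-\omega-O(\sqrt\eps)$.
\end{proof}

The extra variables of a relaxation can be complicated functions of $\beta$. We now show that, on an encoding, they behave as if they were affine in $\xi$.

\begin{proposition}\label{prop:factor}
Let $R$ be a relaxation of size $r$. There are a vector $\bar\beta$ with no zero entry and matrices $\Psi(u)$, $u\in\{0,1\}^n$, with $N\le(p+1)(r+1)$ rows and at most $r+1$ columns, that have the following property. If an encoding at $\bar\beta$ satisfies $\liminf_{\eps\to0^+}\inf_R\phi_\eps\ge-\alpha$, then there are matrices $C_\eps(\xi)$, affine in $\xi$, such that
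\begin{equation}\label{eq:cert}
\alpha-F(u_a,\xi)=\lim_{\eps\to0^+}\|C_\eps(\xi)\Psi(u)\|^2\qquad\forall u\in\{0,1\}^n,\ \xi\in\R^k.
\end{equation}
\end{proposition}

\begin{proof}
By restricting to the range of a matrix of maximum rank in $L\cap\mathbb S^r_+$, we may assume that $L$ contains a matrix $Y^\circ\succ0$. Append to all matrices a $1\times1$ diagonal block equal to one. By strong duality, every affine function that is nonnegative on the positive semidefinite matrices in $L$ agrees on $L$ with $\langle A,\cdot\rangle$ for some $A\succeq0$.

For $u\in\{0,1\}^n$ and $\beta\in\R^p$, let $Y_u(\beta)$ be the positive semidefinite matrix of least norm in $L$ that $\pi$ maps to $w(z(u),z(u)\circ\beta)$. The maps $\Phi_u=Y_u^{1/2}$ are semialgebraic, so they are differentiable outside a set of dimension less than $p$ \cite{BCR}. Choose $\bar\beta$ with no zero entry at which all of them are differentiable. Let $\Psi(u)$ be the vertical stack of $\Phi_u(\bar\beta),\partial_1\Phi_u(\bar\beta),\dots,\partial_p\Phi_u(\bar\beta)$.

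Given the encoding, let $\alpha_\eps=\max\{\alpha,-\inf_R\phi_\eps\}$, so that $\alpha_\eps\to\alpha$. For small $\eps$ there is $A_\eps\succeq0$ with $\phi_\eps(\pi(Y))+\alpha_\eps=\langle A_\eps,Y\rangle$ for all $Y\in L$. Taking $Y=Y^\circ$ and using (E1), we get $\|A_\eps^{1/2}\|=O(\eps^{-1})$. By (E3),
\[
\|A_\eps^{1/2}\Phi_u(\bar\beta+\eps\eta(\xi))\|^2\to\alpha-F(u_a,\xi).
\]
Let $C_\eps(\xi)=A_\eps^{1/2}\,[\,\mathrm{Id},\ \eps\eta_1(\xi)\mathrm{Id},\ \dots,\ \eps\eta_p(\xi)\mathrm{Id}\,]$. By differentiability, $C_\eps(\xi)\Psi(u)$ differs from $A_\eps^{1/2}\Phi_u(\bar\beta+\eps\eta(\xi))$ by $O(\eps^{-1})\,o(\eps)=o(1)$, and \eqref{eq:cert} follows.
\end{proof}

We say that $\Psi$ \emph{certifies $\alpha$} for a system if a representation \eqref{eq:cert} exists for every placement. It remains to find systems that small matrices $\Psi$ cannot certify.

\subsection{The exact case}\label{sec:exact}

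We use intervals that sit in the gaps of a Cantor set. Fix integers $D\ge1$ and $\lambda\ge4$, and let $\ell_i=\lambda^{D-1-i}$ for $0\le i<D$. For strings $\tau$ over $\{+,-\}$ of length $|\tau|\le D$, define $\theta_\emptyset=0$ and $\theta_{\tau\pm}=\theta_\tau\pm\ell_{|\tau|}$. The \emph{Cantor system} consists of the $m=2^D-1$ functions
\[
q_\tau(\xi)=\left(\frac{\xi-\theta_\tau}{(1-2/\lambda)\,\ell_{|\tau|}}\right)^2,\qquad|\tau|<D.
\]
We write $\tau\prec\tau'$ if $\tau$ is a proper prefix of $\tau'$.

\begin{lemma}\label{lem:cantor}
The Cantor system has $\omega=1$. If $\tau\prec\tau'$, then
\[
1\le q_\tau(\theta_{\tau'})\le\frac{\lambda^4}{(\lambda-1)^2(\lambda-2)^2}<8.
\]
\end{lemma}

\begin{proof}
Let $i=|\tau|$, and suppose that $\tau'$ begins with $\tau+$; the other case is symmetric. The point $\theta_{\tau'}$, and the interval $\{q_{\tau'}<1\}$ if $|\tau'|<D$, lie within distance
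\[
\sum_{i'>i}\ell_{i'}<\frac{\ell_i}{\lambda-1}<\frac{2\ell_i}{\lambda}
\]
of $\theta_\tau+\ell_i$. This gives the bounds on $q_\tau(\theta_{\tau'})$. It also shows that $\{q_{\tau'}<1\}$ lies to the right of $\{q_\tau<1\}$. If neither of two strings is a prefix of the other, their intervals therefore lie on opposite sides of the interval of their longest common prefix. Hence all the intervals are disjoint, and $\omega=1$.
\end{proof}

\begin{proposition}\label{prop:dim}
Fix $D$ with $2^D-1\le n$. If $\Psi$ certifies $1$ for the Cantor system for every $\lambda\ge4$, then $\Psi(u)$ has at least $(g/2)^D$ entries.
\end{proposition}

\begin{proof}
For a placement $b$, let $u(b)\in\{0,1\}^n$ have its zeros exactly at the positions $b_\tau$. Let $V$ be the span of the entries of $\Psi(u(b))$, viewed as functions of $b$. We show that $\dim V\ge(g/2)^D$.

For $|\tau|\le D$, let $\mathcal A_\tau=\prod_{\tau'\prec\tau}G_{\tau'}$. Thus $\mathcal A_\emptyset$ is a single point and $\mathcal A_{\tau\pm}=\mathcal A_\tau\times G_\tau$. For a placement $a$ and $x\in\mathcal A_\tau$, let $a[x]$ be obtained from $a$ by replacing the coordinates $\tau'\prec\tau$ with those of $x$. Define spaces of functions on $\mathcal A_\tau$ by
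\begin{align*}
V_\tau(a)&=\{x\mapsto f(a[x])~|~f\in V\}&&\text{if }|\tau|=D,\\
V_\tau(a)&=\{\psi~|~\psi\otimes1_{a_\tau}\in V_{\tau+}(a)+V_{\tau-}(a)\}&&\text{if }|\tau|<D,
\end{align*}
where $1_{a_\tau}$ is the indicator function of $a_\tau$ on $G_\tau$.

\paragraph{$\bullet$ The spaces shrink on average.}
By downward induction, $V_\tau(a)$ does not depend on the coordinates $a_{\tau'}$ with $\tau'\prec\tau$. Now let $a_\tau$ vary, with the other coordinates fixed. The space $V_{\tau+}(a)+V_{\tau-}(a)$ does not change. It contains the $g$ spaces $V_\tau(a)\otimes1_{a_\tau}$, whose supports are disjoint. Therefore
\[
g\,\E_a\dim V_\tau(a)\le\E_a\dim V_{\tau+}(a)+\E_a\dim V_{\tau-}(a).
\]
Iterating gives $\E_a\dim V_\emptyset(a)\le(2/g)^D\dim V$.

\paragraph{$\bullet$ The space $V_\emptyset(a)$ is never trivial.}
Fix $a$. For each $\lambda$, take $C^\lambda=C_\eps$ in \eqref{eq:cert} with $\eps$ so small that the error is at most $1/\lambda$ for all $u$ and all points $\xi=\theta_\tau$. At these points,
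\begin{equation}\label{eq:norm}
\|C^\lambda(\xi)\Psi(u(b))\|^2=1+\sum_{\tau':\,b_{\tau'}\ne a_{\tau'}}\big(q_{\tau'}(\xi)-1\big)+O(1/\lambda).
\end{equation}
Let $f^\lambda(b,\xi)=\langle C^\lambda(0)\Psi(u(a)),\,C^\lambda(\xi)\Psi(u(b))\rangle$. This function is affine in $\xi$, and it belongs to $V$ for each $\xi$.

By Lemma~\ref{lem:cantor}, $q_{\tau'}(\theta_\tau)\to1$ as $\lambda\to\infty$ whenever $\tau'\prec\tau$. Hence, by \eqref{eq:norm} and the Cauchy--Schwarz inequality, the functions $x\mapsto f^\lambda(a[x],\theta_\tau)$ on $\mathcal A_\tau$ stay bounded. Along a subsequence, they converge to functions $\psi_\tau$, and $\psi_\emptyset=1$.

We claim that $\psi_\tau\in V_\tau(a)$ for all $\tau$. For $|\tau|=D$ this holds because $V_\tau(a)$ is closed and independent of $\lambda$. Let $|\tau|<D$ and $(x,x')\in\mathcal A_\tau\times G_\tau$. Since $\theta_\tau$ is the midpoint of $\theta_{\tau+}$ and $\theta_{\tau-}$,
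\[
\tfrac12(\psi_{\tau+}+\psi_{\tau-})(x,x')=\lim f^\lambda(a[x,x'],\theta_\tau).
\]
If $x'=a_\tau$, the limit is $\psi_\tau(x)$. If $x'\ne a_\tau$, then the right side of \eqref{eq:norm} tends to zero, because $q_\tau(\theta_\tau)=0$; so the limit is zero. Thus $\frac12(\psi_{\tau+}+\psi_{\tau-})=\psi_\tau\otimes1_{a_\tau}$, and the claim follows by induction.

In particular, $\dim V_\emptyset(a)=1$ for every $a$. Together with the first part, this gives $\dim V\ge(g/2)^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(i)]
Let $R$ be exact, and let $D=\lfloor\frac12\log_2n\rfloor$, so that $g\ge2^D$. By Propositions~\ref{prop:enc} and~\ref{prop:factor}, property (E2) and Lemma~\ref{lem:cantor}, $\Psi$ certifies $1$ for every $\lambda$. Proposition~\ref{prop:dim} gives $(p+1)(r+1)^2\ge2^{D(D-1)}$. Since $p=2n+1$, the bound follows.
\end{proof}

\subsection{The approximate case}\label{sec:approx}

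The preceding proof used that the center of each interval is an average of points near its boundary. An affine function cannot distinguish a point from such an average. The next definition isolates this property.

\begin{definition}
A system is \emph{$D$-balanced} if there are a finite set $P\subseteq\R^k$ and sets $J(\xi)\subseteq I$ of size $D$, for $\xi\in P$, such that for every $j\in I$:
\begin{enumerate}
\item[(a)] the set $P_j=\{\xi\in P~|~j\in J(\xi)\}$ is nonempty, and $q_j\le8$ on $P_j$;
\item[(b)] $q_j$ vanishes at the centroid $\theta_j$ of $P_j$.
\end{enumerate}
We let $\Xi$ consist of $P$, the centroid of $P$, and the points $\theta_j$.
\end{definition}

The Cantor system is $D$-balanced, but it has $2^D-1$ members. In the plane, $D^2$ members suffice: we draw a complete bipartite graph and put a thin ellipse on each edge.

\begin{lemma}\label{lem:plane}
For every $D\ge2$, there is a $D$-balanced system in $\R^2$ with $m=D^2$, $\omega\le2$, and $q_j\le68D^{24}$ on $\Xi$ for all $j$.
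\end{lemma}

\begin{proof}
Let $\Lambda=D^6$. Consider three distinct pairs $(i,j)\in[D]^2$ that neither all share the first index nor all share the second. The determinant with rows $(1,\mu_i,\mu'_j)$ is a nonzero quadratic polynomial in $(\mu,\mu')$. The product of all these determinants has degree less than $\Lambda$, so it is nonzero at some point of $[\Lambda]^{2D}$. Fix such a point. The triples $(i,j),(i,j'),(i',j)$ show that the $\mu_i$ are distinct, as are the $\mu'_j$. Define
\[
q_{ij}(\xi)=4\xi_1^2+16\Lambda^2\big(\xi_2-\mu_i(1-\xi_1)-\mu'_j(1+\xi_1)\big)^2.
\]
Let $P$ consist of the points $(-1,2\mu_i)$, with $J=\{i\}\times[D]$, and the points $(1,2\mu'_j)$, with $J=[D]\times\{j\}$. Then $q_{ij}$ equals $4$ at both points of $P_{ij}$, and it vanishes at their midpoint. Moreover, $q_{ij}\le4+64\Lambda^4$ on $P$, and hence on $\Xi$ by convexity.

Suppose that three of the functions are less than $1$ at some $\xi$. Then $|\xi_1|<\frac12$. The inner products of $x=(1-\xi_1,1+\xi_1)$ with the three points $(\mu_i,\mu'_j)$ differ by less than $1/(2\Lambda)$. This is impossible if the pairs share an index, since both entries of $x$ exceed $\frac12$. Otherwise, two differences of these points are the rows of a nonsingular integer matrix $E$ with $\|Ex\|_\infty<1/(2\Lambda)$. The entries of $E^{-1}$ are at most $\Lambda$ in absolute value. So $\|x\|_\infty<1$, which contradicts $x_1+x_2=2$. Thus $\omega\le2$.
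\end{proof}

We need two more lemmas. The first shows that a balanced system has no good certificate of low degree. The second extracts such a certificate from a small $\Psi$.

\begin{lemma}\label{lem:degree}
Consider a $D$-balanced system, and let $\alpha,d\ge1$. Suppose that a vector-valued function $h(v,\xi)$ is affine in $\xi$, has degree at most $d$ in $v$, and satisfies
\begin{equation}\label{eq:approx}
\big|\,\|h(v,\xi)\|^2-(\alpha-F(v,\xi))\,\big|\le\tfrac14\qquad\forall v\in\{0,1\}^I,\ \xi\in\Xi.
\end{equation}
Then $D\le2304\,\alpha d^4$.
\end{lemma}

\begin{proof}
We may assume that $D\ge\max\{\alpha,2d^2\}$. For $K=0,\dots,D$, let $\bar h(K)=\E\,h(v,\xi)$, where $\xi$ is uniform in $P$ and $v$ is the indicator vector of a uniform $K$-subset of $J(\xi)$. Given $\xi$, a product of $i\le d$ distinct entries of $v$ has expectation $0$ or $\binom Ki/\binom Di$. Hence $\bar h$ is a polynomial of degree at most $d$.

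Since $h$ is affine in $\xi$, the vector $\bar h(0)$ is the value of $h(\mathbf0,\cdot)$ at the centroid of $P$. For $K=1$, the point $\xi$ is uniform in $P_j$ given $v=e_j$. So $\bar h(1)$ is a convex combination of the vectors $h(e_j,\theta_j)$. From \eqref{eq:approx} we obtain
\[
\|\bar h(0)\|^2\ge\alpha-\tfrac14,\qquad\|\bar h(1)\|^2\le\alpha-\tfrac34,\qquad\|\bar h(K)\|^2\le\alpha+7K+\tfrac14\le9D.
\]
The polynomial $\psi=\langle\bar h,\bar h(0)\rangle/\|\bar h(0)\|$ therefore satisfies $\psi(0)-\psi(1)\ge1/(4\sqrt\alpha)$.

Let $S=\max_{[0,D]}|\psi|$. Markov's inequality for polynomials gives $|\psi'|\le2d^2S/D$ on $[0,D]$. Every point of this interval is within $\frac12$ of an integer, so $S\le3\sqrt D+d^2S/D$, and hence $S\le6\sqrt D$. We conclude that $1/(4\sqrt\alpha)\le12d^2/\sqrt D$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $n$ exceed a sufficiently large absolute constant, and let $U=n^{1/20}$. Suppose that $\Psi$ certifies $\alpha\ge1$ for a system with $m+1\le U$, and that $\alpha-F\le U$ on $\{0,1\}^I\times\Xi$ for a finite set $\Xi$. If $N\le n^{d/10}$ for an integer $1\le d\le U$, then some $h$ that is affine in $\xi$ and of degree at most $d$ in $v$ satisfies \eqref{eq:approx}.
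\end{lemma}

\begin{proof}
Let $f=\alpha-F$, which is nonnegative by \eqref{eq:cert}, and let $M(u)=\Psi(u)\Psi(u)^\top$. Decreasing $N$ if necessary, we may assume that the columns of the matrices $\Psi(u)$ span $\R^N$. After a change of basis, the identity matrix maximizes the determinant over the convex hull of the $M(u)$. The first-order optimality condition gives $\tr M(u)\le N$ for all $u$.

\paragraph{$\bullet$ Smoothing.}
Let $\kappa=\lceil d\log_2n\rceil$ and $\sigma=1-1/(8U\kappa)$. Let $T$ be the operator that averages a function over independent flips of the bits, each with probability $(1-\sigma)/2$. It multiplies the Fourier coefficient at $A$ by $\sigma^{|A|}$. Following \cite{KL}, define
\[
M_0=M,\qquad H_i=T\big(M_i^{1/2}\big),\qquad M_{i+1}=TM_i-H_i^2.
\]
A random matrix $Z$ with $0\preceq Z\preceq2x\,\mathrm{Id}$ satisfies $0\preceq\E Z^2-(\E Z)^2\preceq\E(Z-x\,\mathrm{Id})^2\preceq x^2\,\mathrm{Id}$. By induction, $0\preceq M_i\preceq4^{-i}N\,\mathrm{Id}$. Unrolling the recursion gives
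\begin{equation}\label{eq:smooth}
T^\kappa M=\sum_{i<\kappa}T^{\kappa-1-i}(H_i^2)+M_\kappa=HH^\top+M_\kappa.
\end{equation}
Here $H(u)$ is the horizontal concatenation of the matrices $\sqrt{\pi_i(u')}\,H_i(u\oplus u')$ over $i<\kappa$ and $u'\in\{0,1\}^n$, and $\pi_i$ is the distribution of the flips in $T^{\kappa-1-i}$. Translations change Fourier coefficients only by signs, so
\begin{equation}\label{eq:fourier}
\sum_A\sigma^{-2|A|}\|\widehat H(A)\|^2=\sum_{i<\kappa}\E\tr M_i\le2N^2.
\end{equation}

\paragraph{$\bullet$ Choice of the placement.}
Let $\zeta=(8U\kappa/g)^{(d+1)/2}$. For large $n$ we have $\kappa\le n^{1/10}$ and $g\ge n/U$, and hence $\zeta\le n^{-3(d+1)/8}$. A random placement contains more than $d$ elements of a set $A$ with probability at most
\[
\binom{|A|}{d+1}g^{-d-1}\le\sigma^{-|A|}\big((1-\sigma)g\big)^{-d-1}\le\sigma^{-2|A|}\zeta^2,
\]
where the first inequality follows from the binomial theorem. Write $H=H'+H''$, where $H''$ collects the Fourier terms whose sets contain more than $d$ elements of the placement. By \eqref{eq:fourier}, some placement $a$ has $\E\|H''\|^2\le2N^2\zeta^2$. Fix it, and note that $\E\|H'\|^2\le\E\|H\|^2\le2N^2$.

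\paragraph{$\bullet$ The certificate.}
For this placement, take $C=C_\eps$ in \eqref{eq:cert} with error at most $n^{-d}$ on $\{0,1\}^n\times\Xi$. Let $h(v,\xi)$ list the entries of the matrices $2^{-(n-m)/2}C(\xi)H'(u)$ over all $u$ with $u_a=v$. Then $h$ is affine in $\xi$, it has degree at most $d$ in $v$, and
\[
\|h(v,\xi)\|^2=\E\left[\|C(\xi)H'(u)\|^2~\big|~u_a=v\right].
\]
Fix $\xi\in\Xi$ and omit it from the notation. Since the identity is a convex combination of the $M(u)$, we have $\|C\|^2\le2U$. By \eqref{eq:smooth},
\[
\big|\,\|CH(u)\|^2-(T^\kappa f)(u_a)\,\big|\le n^{-d}+2UN4^{-\kappa}.
\]
By the Cauchy--Schwarz inequality,
\[
\E\,\big|\,\|CH\|^2-\|CH'\|^2\,\big|\le2U\,\E\big[\|H''\|(\|H\|+\|H'\|)\big]\le8UN^2\zeta.
\]
The function $\Delta=\|h\|^2-T^\kappa f$ on $\{0,1\}^I$ has degree at most $2d$. So it has at most $(m+1)^{2d}\le n^{d/10}$ nonzero Fourier coefficients, each bounded by $\E|\Delta|$. It follows that
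\[
\max_v|\Delta(v)|\le n^{d/10}\left(n^{-d}+2UN4^{-\kappa}+8UN^2\zeta\right)\le11n^{-2/5}\le\tfrac18.
\]
Finally, $f$ is affine in $v$ with values in $[0,U]$. Hence $|T^\kappa f-f|\le(1-\sigma^\kappa)U\le\frac18$, and \eqref{eq:approx} holds.
\end{proof}

We can now complete the proofs of the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:one}(ii) and~\ref{thm:two}]
Let $\bar\beta$ and $\Psi$ be given by Proposition~\ref{prop:factor}. Suppose that a $D$-balanced system and numbers $\alpha,d$ satisfy $D>2304\,\alpha d^4$ and the numerical hypotheses of Lemma~\ref{lem:lift}. By Lemmas~\ref{lem:degree} and~\ref{lem:lift}, $\Psi$ does not certify $\alpha$. Hence, for some placement, the encoding of Proposition~\ref{prop:enc} has $\liminf_{\eps\to0^+}\inf_R\phi_\eps<-\alpha$. By (E2), a suitable small $\eps$ gives an instance with
\[
\nu\ge p-\omega-1\qquad\text{and}\qquad\nu_R<p-\alpha.
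\]
It remains to choose the parameters. All inequalities below are for large $n$.

\paragraph{$\bullet$ Pattern $(1,2)$.}
Take the Cantor system with $\lambda=4$ and $D=\lfloor\frac1{120}\log_2n\rfloor$. Let $P=\{\theta_\tau~|~|\tau|=D\}$, and let $J(\theta_\tau)$ be the set of proper prefixes of $\tau$. Each $P_\tau$ is symmetric about $\theta_\tau$, so Lemma~\ref{lem:cantor} shows that the system is $D$-balanced with $\omega=1$. Let $d=30t$ and $\alpha=D/(3000d^4)$. Every $q_\tau$ is at most $4\cdot16^D$ on $\Xi$. Thus $m+1$ and $\alpha-F$ are at most $64^D\le U$. Also, $N\le(p+1)(p^t+1)\le n^{3t}=n^{d/10}$. Since $\alpha=\Omega(t^{-4}\log p)$, Theorem~\ref{thm:one}(ii) follows.

\paragraph{$\bullet$ Pattern $(2,3)$.}
Take the system of Lemma~\ref{lem:plane} with $D=\lfloor n^{1/540}\rfloor$. Let $d=\lfloor D^{1/6}\rfloor$ and $\alpha=D^{1/5}$, so that $\alpha d^4\le D^{13/15}$. Both $m+1$ and $\alpha-F$ are at most $D^{27}\le U$. With $c=1/4000$, we have $N\le(p+1)(2^{p^c}+1)\le n^{d/10}$ and $\alpha\ge p^c$. Theorem~\ref{thm:two} follows.
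\end{proof}

\section{Special Cases}\label{sec:cases}

The proofs use the form of the problem only through the vectors $z(u)$, the existence of encodings, and the relation $p=\Theta(n)$. We now give encodings for three further problems.

\subsection{Cardinality constraint}

Consider pattern $(k,k+1)$ with $2n$ blocks. Let $\bar q=k+n(k+1)$ and $Q_{\rm c}=\{z\in\{0,1\}^p~|~\one^\top z\le\bar q\}$. Minimizing $\|y-X\beta\|^2$ over $Q_{\rm c}$ is the best subset selection problem solved in \cite{DDW}.

\begin{proposition}
Theorems~\ref{thm:one} and~\ref{thm:two} hold for this problem, with the reference value $p$ in the bounds on $\nu$ and $\nu_R$ replaced by $p-\bar q$.
\end{proposition}

\begin{proof}
Redefine $z(u)$ to equal $1$ on the linking variables, $1-u_j$ on block $j$, and $u_j$ on block $n+j$. Use the loss of Proposition~\ref{prop:enc}, with the last $n$ blocks idle, and let $\phi_\eps=\|y-X\beta\|^2+\bar q-p$. On $Q_{\rm c}$ this objective is at least the penalized one, which gives (E2). The two agree at every $z(u)$, which gives (E3).
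\end{proof}

\subsection{Strong hierarchy constraints}

With hierarchy constraints, diagonal blocks suffice. Consider pattern $(k,1)$, and divide the $n(k+1)$ nonlinking variables into $n$ families of size $k+1$. Number the members of each family $0,\dots,k$. Let $Q_{\rm sh}$ be defined by the constraints $z_i\le z_0$ within each family.

\begin{proposition}
A relaxation of $W_{Q_{\rm sh}}$ that is exact for all objectives $\|y-X\beta\|^2+\mu^\top z$, with $\mu\ge\mathbf0$ and $X$ of pattern $(k,1)$, has size $p^{\Omega(\log p)}$ if $k=1$, and size $2^{p^{\Omega(1)}}$ if $k=2$.
\end{proposition}

\begin{proof}
The families play the role of the blocks. Embed $\R^k$ isometrically in the hyperplane $\one^\perp\subseteq\R^{k+1}$. This gives affine functions $l_{j0},\dots,l_{jk}$ with $\sum_il_{ji}=0$ and $\sum_il_{ji}^2=q_j$. Let $\phi_\eps$ be the sum over $j\in I$ of the following term in the variables of family $a_j$:
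\[
\sum_{i=0}^k\left(\frac{\gamma_i-1}{\eps}-l_{ji}(\xi)\right)^2+\left(1+\frac{k+1}{\eps^2}\right)(z_0-1).
\]
Up to a constant, $\phi_\eps$ has the required form. If $z_0=0$, the whole family vanishes and the term equals $q_j(\xi)-1$. If $z_0=1$, the term is nonnegative, and it is zero at $\gamma_i=1+\eps l_{ji}(\xi)$. Thus (E1)--(E3) hold.
\end{proof}

\subsection{Stars}

For quadratic optimization over a forest, the lifted convex hull has a compact description when all variables are binary \cite{Pad}, and also when all are continuous and free \cite{GJSW}. These two results have no common extension to indicator variables. Consider a star with center $0$ and leaves $1,\dots,n$, and let
\[
W_\star=\left\{\big(z,\beta,\beta\circ\beta,(\beta_0\beta_j,\beta_0z_j)_{j\in[n]}\big)~|~z\in\{0,1\}^{n+1},\ \beta\in\R^{n+1},\ \beta\circ(\one-z)=\mathbf0\right\}.
\]
An objective that is strictly convex in $\beta$ can be minimized over $W_\star$ by sorting, since each leaf contributes the minimum of two quadratics in $\beta_0$.

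\begin{proposition}
Every semidefinite extended formulation of the closed convex hull of $W_\star$ has size at least $n^{(1/8-o(1))\log_2n}$.
\end{proposition}

\begin{proof}
The leaves play the role of the blocks, and $k=1$. Let $\phi_\eps$ be the sum over $j\in I$ of the following term in the variables $(z,\gamma)$ of leaf $a_j$:
\[
\left(\frac{\gamma-1}{\eps}-l_j(\xi)\right)^2+\left(1+\frac1{\eps^2}+\frac{2l_j(\xi)}{\eps}\right)(z-1).
\]
It equals $q_j(\xi)-1$ if $z=0$. If $z=1$, it is nonnegative and vanishes at $\gamma=1+\eps l_j(\xi)$. Thus (E1)--(E3) hold, and the proof of Theorem~\ref{thm:one}(i) applies.
\end{proof}

\section{A note on existing relaxations}\label{sec:note}

The relaxations in \cite{AG,DCL,WGK} add semidefinite constraints on small sets of variables to the constraint $B\succeq\beta\beta^\top$. Imposing the exact lifted convex hull on \emph{every} set of $t$ variables gives a relaxation of size $p^{O(t)}$, and so does level $t$ of the moment hierarchy. By Theorem~\ref{thm:two}, both need $t=p^{\Omega(1)}$ to reduce the gap to a constant on pattern $(2,3)$. The theorem also shows that no other data-independent choice of inequalities or extra variables achieves this in polynomial size.

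Big-$M$ bounds do not help. The proof of Proposition~\ref{prop:factor} uses only the points $z(u)\circ\beta$ with $\beta$ near $\bar\beta$, and $\bar\beta$ can be chosen in any nonempty open set. Hence the results also hold for relaxations that are valid only on a box $\|\beta\|_\infty\le M$.

\section{Conclusions}

We have shown that a single linking variable rules out compact, data-independent ideal formulations for block-separable sparse regression. Two linking variables rule out even coarse approximations of size $2^{p^c}$, although both problems are solvable in polynomial time.

The results have limits. Our instances are badly conditioned, and we have not optimized the constant $c$. The bounds do not apply to formulations constructed from the entries of $X$, such as those in \cite{Choi,WAGK}; they show that some dependence on the data is necessary. We do not settle whether such formulations of polynomial size exist for all trees. Pattern $(k,1)$ without constraints or bilinear terms also remains open, as does the question of whether the bound $p^{\Omega(\log p)}$ is tight.

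\begin{thebibliography}{99}

\bibitem{AB} K.~M. Anstreicher and S.~Burer. Quadratic optimization with switching variables: the convex hull for $n=2$. \emph{Mathematical Programming}, 188, 2021.

\bibitem{AG} A.~Atamt\"urk and A.~G\'omez. Rank-one convexification for sparse regression. \emph{Journal of Machine Learning Research}, 26, 2025.

\bibitem{BFGK} A.~Bhathena, S.~Fattahi, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz. A parametric approach for solving convex quadratic optimization with indicators over trees. \emph{Mathematical Programming}, 2025.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CLRS} S.~O. Chan, J.~R. Lee, P.~Raghavendra, and D.~Steurer. Approximate constraint satisfaction requires large LP relaxations. \emph{Journal of the ACM}, 63(4), 2016.

\bibitem{Choi} S.~Choi, S.~Fattahi, A.~G\'omez, S.~Han, and L.~Lozano. Convexification of mixed-integer quadratic optimization via decision diagrams. arXiv:2608.22815, 2026.

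\bibitem{DDW} A.~Del Pia, S.~S. Dey, and R.~Weismantel. Subset selection in sparse matrices. \emph{SIAM Journal on Optimization}, 30(2):1173--1190, 2020.

\bibitem{DCL} H.~Dong, K.~Chen, and J.~Linderoth. Regularization vs.\ relaxation: A conic optimization perspective of statistical variable selection. arXiv:1510.06083, 2015.

\bibitem{Faw} H.~Fawzi. The set of separable states has no finite semidefinite representation except in dimension $3\times2$. \emph{Communications in Mathematical Physics}, 386, 2021.

\bibitem{GHR} S.~Gharibian, C.~Hecht, and D.~Rudolph. Semidefinite extension complexity of the separable set, with applications to approximate disentanglers. arXiv:2609.09033, 2026.

\bibitem{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas. Lifts of convex sets and cone factorizations. \emph{Mathematics of Operations Research}, 38(2):248--264, 2013.

\bibitem{GJSW} R.~Grone, C.~R. Johnson, E.~M. S\'a, and H.~Wolkowicz. Positive definite completions of partial Hermitian matrices. \emph{Linear Algebra and its Applications}, 58:109--124, 1984.

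\bibitem{HGA} S.~Han, A.~G\'omez, and A.~Atamt\"urk. $2\times2$ convexifications for convex quadratic optimization with indicator variables. arXiv:2004.07448, 2020.

\bibitem{Kha} A.~Khajavirad. Tight semidefinite programming relaxations for sparse box-constrained quadratic programs. arXiv:2601.18545, 2026.

\bibitem{KL} P.~K. Kothari and A.~D. Lin. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300, 2026.

\bibitem{LRS} J.~R. Lee, P.~Raghavendra, and D.~Steurer. Lower bounds on the size of semidefinite programming relaxations. In \emph{Proceedings of STOC}, 2015.

\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Computational Complexity}, 4:301--313, 1994.

\bibitem{OAI} OpenAI. Exponential PSD rank of positively shifted matching matrices. Preprint, github.com/openai/math, 2026.

\bibitem{Pad} M.~Padberg. The Boolean quadric polytope: some characteristics, facets and relatives. \emph{Mathematical Programming}, 45:139--172, 1989.

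\bibitem{Sch} C.~Scheiderer. Spectrahedral shadows. \emph{SIAM Journal on Applied Algebra and Geometry}, 2(1):26--44, 2018.

\bibitem{WAGK} L.~Wei, A.~Atamt\"urk, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz. On the convex hull of convex quadratic optimization problems with indicators. \emph{Mathematical Programming}, 204, 2024.

\bibitem{WGK} L.~Wei, A.~G\'omez, and S.~K\"u\c{c}\"ukyavuz. Ideal formulations for constrained convex optimization problems with indicator variables. \emph{Mathematical Programming}, 192, 2022. arXiv:2007.00107.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43(3):441--466, 1991.

\end{thebibliography}

\end{document}
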